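\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{exa}[prop]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title[Sharp regularity of geodesics]{Sharp $C^{1,1}$ regularity of plurisubharmonic geodesics in strictly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in any smoothly bounded strictly pseudoconvex domain, the weak geodesic between two smooth strictly plurisubharmonic functions with zero boundary values is $C^{1,1}$ in space and time away from the corner. This was known only under toric symmetry. The Hessian is bounded by a multiple of the inverse distance to the corner, and this rate is optimal in every domain. We also characterize the pairs of end points whose geodesic is globally $C^{1,1}$.
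\end{abstract}

\maketitle

\section*{Introduction}

The K\"ahler potentials of a compact K\"ahler manifold carry a Riemannian structure introduced by Mabuchi \cite{Mab87}. Its geodesics solve a homogeneous complex Monge-Amp\`ere equation \cite{Sem92,Don99}. The weak solutions have bounded Laplacian by the work of Chen \cite{Che00}, and they are $C^{1,1}$ by the work of Chu, Tosatti and Weinkove \cite{CTW17}. This note deals with the same regularity problem for domains, where geodesics were introduced by Rashkovskii \cite{Ras17} and Abja \cite{Abj19}.

Let $\Omega=\{\rho<0\}\Subset\C^n$, $n\geq1$, be a strictly pseudoconvex domain. Here $\rho$ is smooth and strictly plurisubharmonic near $\Ob$, and $d\rho\neq0$ on $\partial\Omega$. Put
$$\mathcal H=\{\varphi\in C^\infty(\Ob)\ |\ dd^c\varphi>0\text{ on }\Ob,\ \varphi=0\text{ on }\partial\Omega\}$$
and $A=\{\zeta\in\C\ |\ 1<|\zeta|<e\}$. The {\it weak geodesic} from $\varphi_0$ to $\varphi_1$ is the function $u$ on $\Ob\times[0,1]$ such that $\phi(z,\zeta)=u(z,\log|\zeta|)$ is the unique solution of
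\begin{equation}\label{MA}
\begin{cases}
\phi\in PSH(\Omega\times A)\cap C(\overline{\Omega\times A});\\
(dd^c\phi)^{n+1}=0&\text{in }\Omega\times A;\\
\phi=\varphi_j&\text{on }\Omega\times\{\log|\zeta|=j\},\ j=0,1;\\
\phi=0&\text{on }\partial\Omega\times A.
\end{cases}
\end{equation}
The classical estimates do not apply to this problem. The lateral boundary $\partial\Omega\times A$ is foliated by complex curves on which $\phi$ vanishes, so there is no strict subsolution. Moreover, the boundary has a {\it corner} along $\Sigma=\partial\Omega\times\{0,1\}$.

Abja and Dinew \cite{AD1} proved that the solution of the real analogue of \eqref{MA} is $C^{1,1}$ away from the corner, and that the Hessian can blow up there. They deduced the same regularity for \eqref{MA}, off the coordinate hyperplanes, when $\Omega$ is Reinhardt and the end points are toric, and they left the general case open. The toric case was completed in \cite{AD2,AD3}, where somewhat weaker conditions on the end points at $\partial\Omega$ are also allowed. Without toric symmetry, second order bounds were known, as far as we are aware, only in the ball. These bounds are interior and concern only the space variables; see \cite{Abj19} and the work of Di Nezza and Rashkovskii \cite{DNR26}, which allows general boundary values. In a general domain $u$ was known to be Lipschitz.

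Our main result needs no symmetry and gives the rate of the blow-up. Let
$$\delta(z,t)=-\rho(z)+t(1-t).$$
This function is comparable to the distance from $(z,t)$ to $\Sigma$.

\begin{thm}\label{main}
Let $\varphi_0,\varphi_1\in\mathcal H$. Then the weak geodesic $u$ is locally $C^{1,1}$ in $(\Ob\times[0,1])\setminus\Sigma$. There is a constant $C$, depending only on $\rho,\varphi_0,\varphi_1$, such that the real Hessian of $u$ satisfies almost everywhere
\begin{equation}\label{full}
|D^2_{z,t}u|\leq\frac{C}{\delta}.
\end{equation}
In the space directions $\xi\in\C^n=\R^{2n}$ one has more precisely
\begin{equation}\label{aniso}
-C|\xi|^2\leq D^2_zu(\xi,\xi)\leq C\Big(|\xi|^2+\frac{(D\rho\cdot\xi)^2}{\delta}\Big).
\end{equation}
\end{thm}

The examples in \cite{AD1} show that $u$ need not be $C^2$, even in the interior. Theorem \ref{main} contains the main theorem of \cite{AD1}, in a quantitative form.

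\begin{cor}\label{real}
Let $U\Subset\R^n$ be a smoothly bounded convex domain. Let $\varphi_0,\varphi_1\in C^\infty(\overline U)$ vanish on $\partial U$ and satisfy $D^2\varphi_j>0$ on $\overline U$. Let $u$ be the convex solution of $\det D^2_{x,t}u=0$ in $U\times(0,1)$ which equals $\varphi_j$ for $t=j$ and vanishes on $\partial U\times(0,1)$. Then
$$|D^2_{x,t}u|\leq C/\dist(\,\cdot\,,\partial U\times\{0,1\}).$$
\end{cor}

Our proof relies on the {\it rooftop envelope} $P(f,g)$, the largest plurisubharmonic minorant of $\min(f,g)$ in $\Omega$. On compact K\"ahler manifolds such envelopes are $C^{1,1}$ for $C^{1,1}$ data \cite{Tos,CZ}. Their second order regularity in strictly pseudoconvex domains is posed as a problem in \cite{DNR26} (for a single obstacle see also the preprint arXiv:1703.07727). We settle the case of zero boundary values.

\begin{cor}\label{rough}
Let $\varphi_0,\varphi_1\in PSH(\Omega)\cap C^{1,1}(\Ob)$ be negative in $\Omega$ and zero on $\partial\Omega$. Then $P(\varphi_0,\varphi_1)\in C^{1,1}(\Ob)$, and the weak geodesic satisfies \eqref{aniso}.
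\end{cor}

In the real setting the geodesic is globally regular exactly when the end points have the same gradient image \cite{AD1,AD2}. Our second theorem is a complex counterpart of this criterion.

\begin{thm}\label{crit}
Let $\varphi_0,\varphi_1\in\mathcal H$ and $P=P(\varphi_0,\varphi_1)$. The following are equivalent:
\begin{enumerate}
\item $u\in C^{1,1}(\Ob\times[0,1])$;
\item $u\in C^{1}(\Ob\times[0,1])$;
\item $\operatorname{ess\,sup}_{\{\delta<\varepsilon\}}\delta|D^2_{z,t}u|\to0$ as $\varepsilon\to0$;
\item $D\varphi_0=DP=D\varphi_1$ on $\partial\Omega$;
\item $\int_\Omega(dd^c\varphi_0)^n=\int_\Omega(dd^cP)^n=\int_\Omega(dd^c\varphi_1)^n$.
\end{enumerate}
\end{thm}

So either the Hessian is bounded or it attains the rate in \eqref{full}. The second case occurs in every domain, for instance for $\varphi_0=2\rho$ and $\varphi_1=\rho$. Unlike in the real setting, it can occur even if $\varphi_0=\varphi_1$ near $\partial\Omega$; see Example \ref{example}.

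The note is arranged as follows. In Section 1 we split $u$ into two monotone geodesics, each of which will be singular at only one end. Section 2 contains the estimates for rooftop envelopes. In Section 3 we bound the second time derivative. In Section 4 we bound the space derivatives and prove Theorem \ref{main} and its corollaries. Section 5 contains the example, and Section 6 the proof of Theorem \ref{crit}.

\section{Preliminaries}

We abbreviate plurisubharmonic to psh. We normalize $\rho$ so that $(\rho_{i\bar j})\geq I$ and put $r=-\rho$. By the Hopf lemma we can fix $\kappa>0$ with $\varphi_0,\varphi_1\leq\kappa\rho$. The letters $C,c$ denote positive constants depending only on $\rho,\varphi_0,\varphi_1$. We write $Df$ for the real gradient in $z$, and $\partial f=(f_{z_1},\dots,f_{z_n})$. Repeated indices are summed. Once a point and a complex vector $\eta$ are given, we write
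$$f'=f_i\eta_i,\qquad \Lv f=f_{i\bar j}\eta_i\bar\eta_j.$$

A continuous psh function solves the homogeneous Monge-Amp\`ere equation if and only if it is maximal \cite{BT76}. We use maximality in the following form.

\medskip
\noindent{\bf (M)} {\it Let $f,g$ be psh in a bounded open set $G$ and continuous on $\overline G$, with $f$ maximal. Then for every $a\in\R$ the function $g-af$ attains its maximum on $\partial G$.}
\medskip

Fix a finite family of smooth real vector fields $X_k=X_k^i\partial_{z_i}+\overline{X_k^i}\partial_{\bar z_i}$ on $\Ob$ which span $\R^{2n}$ at points of $\Omega$, and span the tangent space of $\partial\Omega$ at points of $\partial\Omega$. In real coordinates one can take all the fields $\rho_\alpha\partial_\gamma-\rho_\gamma\partial_\alpha$ and $\rho\partial_\alpha$. A real hyperplane spans $\C^n$ over $\C$, so
\begin{equation}\label{span}
\sum_k|X_k^i(z)p_i|^2\geq c|p|^2,\qquad z\in\Ob,\ p\in\C^n.
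\end{equation}

Problem \eqref{MA} has a unique solution whenever the end points are psh, continuous on $\Ob$ and zero on $\partial\Omega$; see \cite{Abj19,DNR26}. Put
$$P_\mu=P(\varphi_0,\varphi_1+\mu),\qquad\mu\in\R.$$
The next lemma is the local form of a formula of Darvas and Rubinstein \cite{DR}; see \cite[Theorem D]{DNR26}.

\begin{lem}\label{legendre}
For such end points, $P_\mu$ extends continuously to $\Ob$ and
$$P_\mu(z)=\min_{0\leq t\leq1}(u(z,t)+\mu t),\qquad u(z,t)=\sup_{\mu\in\R}(P_\mu(z)-\mu t).$$
\end{lem}
\begin{proof}
The minimum is psh by Kiselman's principle and lies below both obstacles, so it is at most $P_\mu$. Conversely, $P_\mu-\mu\log|\zeta|$ is psh and lies below the boundary data, hence below $\phi$. The second formula follows since $u$ is convex in $t$.
\end{proof}

Thus $P_\mu(z)$ is continuous in $(z,\mu)$ and concave in $\mu$, with slopes in $[0,1]$. For $\mu\geq0$ we have $\varphi_0+\varphi_1\leq P_\mu\leq\varphi_0$, and $P_\mu=\varphi_0$ for large $\mu$. Define
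$$V_\mu=\varphi_0-P_\mu,\qquad W_\mu=\varphi_1+\mu-P_\mu,\qquad N_\mu=\{V_\mu>0\}\cap\{W_\mu>0\}\subset\Omega.$$
The functions $V_\mu$ and $W_\mu$ are nonnegative. The first is nonincreasing in $\mu$ and the second is nondecreasing. By balayage $P_\mu$ is maximal in $N_\mu$.

We now split the geodesic at $P_0$, as in the Pythagorean formula of Darvas (see \cite{Dar}).

\begin{lem}\label{split}
The geodesic from $\varphi_0$ to $P_0$ is
\begin{equation}\label{w}
w(z,t)=\max_{\mu\geq0}(P_\mu(z)-\mu t).
\end{equation}
If $\tilde w$ is the geodesic from $\varphi_1$ to $P_0$, then $u(z,t)=w(z,t)+\tilde w(z,1-t)-P_0(z)$.
\end{lem}
\begin{proof}
The envelope $P(\varphi_0,P_0+\mu)$ equals $P_\mu$ for $\mu\geq0$ and $P_0+\mu$ for $\mu\leq0$. So \eqref{w} follows from Lemma \ref{legendre}. Exchanging the end points gives $\tilde w(z,1-t)=\max_{\mu\leq0}(P_\mu(z)-\mu t)$. By concavity in $\mu$, one of these two maxima is $u(z,t)$ and the other is $P_0(z)$.
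\end{proof}

\section{Rooftop envelopes}

We approximate $P_\mu$ by Berman's exponential penalization \cite{Ber19}, with one exponential for each obstacle (compare \cite{Dar}). Let $\mu\geq0$, $f_0=\varphi_0$, $f_1=\varphi_1+\mu$ and $b=1+\max_{l}\max_{\Ob}|\det((f_l)_{i\bar j})|$. For $\beta\geq1$ consider
\begin{equation}\label{pen}
\det(v_{i\bar j})=b\big(e^{\beta(v-f_0)}+e^{\beta(v-f_1)}\big)\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega.
\end{equation}
The right hand side is smooth, positive and increasing in $v$. By \cite[Theorem 1.1]{CKNS}, such a problem has a unique strictly psh solution $v=v^\beta\in C^\infty(\Ob)$. We write $L=v^{i\bar j}\partial_i\partial_{\bar j}$ and $\mathcal T=\sum_iv^{i\bar i}$.

\begin{prop}\label{roof}
Let $\varphi_0,\varphi_1\in C^\infty(\Ob)$, not necessarily psh, vanish on $\partial\Omega$, with $\varphi_0\leq\kappa\rho$. Let $\mu\geq0$. Then $\|v^\beta\|_{C^2(\Ob)}\leq C$, and $v^\beta\to P_\mu$ in $C^1(\Ob)$ as $\beta\to\infty$. In particular
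$$\|P_\mu\|_{C^{1,1}(\Ob)}\leq C.$$
The constant depends only on $\rho$, $\kappa$ and the $C^2$ norms of $\varphi_0,\varphi_1$.
\end{prop}
\begin{proof}
{\it Step 1: uniform convergence.} At a positive maximum of $v-f_l$ the left hand side of \eqref{pen} would be less than $b$, and the right hand side greater than $b$. Hence $v\leq P_\mu$ and $\det(v_{i\bar j})\leq2b$. It follows that
\begin{equation}\label{C0}
C\rho\leq v\leq\kappa\rho,\qquad \mathcal T\geq c.
\end{equation}
Suppose that $P_\mu+\rho/\beta-v$ has a positive supremum. It is attained at an interior point, where $(v_{i\bar j})\geq I/\beta$. At this point $\beta^{-n}\leq2be^{\beta(v-P_\mu)}$. Therefore
$$0\leq P_\mu-v\leq\beta^{-1}\big(r+\log(2b\beta^n)\big)\quad\text{in }\Omega.$$

{\it Step 2: reduction to the boundary.} Let $\theta_l=e^{-\beta f_l}/(e^{-\beta f_0}+e^{-\beta f_1})$, so that $\theta_0+\theta_1=1$. Differentiate the logarithm of \eqref{pen} along a constant real unit vector $e$. Since $\log\det$ is concave and $\log(e^{x}+e^{y})$ is convex,
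\begin{equation}\label{diff}
Lv_e=\beta\Big(v_e-\sum_l\theta_l(f_l)_e\Big),\qquad Lv_{ee}\geq\beta\Big(v_{ee}-\sum_l\theta_l(f_l)_{ee}\Big).
\end{equation}
By the maximum principle and \eqref{C0}, $|Dv|\leq C$. Likewise $v_{ee}\leq\max(C,\max_{\partial\Omega}v_{ee})$. As $v$ is subharmonic, it remains to bound $D^2v$ on $\partial\Omega$.

{\it Step 3: tangential derivatives.} We adapt the barrier of \cite{CKNS}. Put
$$S=\sum_k(X_kv)^2,\qquad \mathcal E=\sum_kv^{i\bar j}(X_kv)_i(X_kv)_{\bar j}.$$
Let $X=X^\alpha\partial_\alpha$, in real coordinates, be one of the fields $\pm X_k$. Then
$$L(Xv)=X^\alpha Lv_\alpha+v_\alpha LX^\alpha+2\re\big(v^{i\bar j}v_{\alpha i}X^\alpha_{\bar j}\big).$$
Since $f_l$ is constant on $\partial\Omega$, we have $Xf_l=O(r)$. So the first term is $\beta(Xv+O(r))$. The second term is $O(\mathcal T)$. By \eqref{span}, at each point $\partial_\alpha=a_kX_k+b_m\partial_{\bar z_m}$ with bounded complex coefficients. Thus
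$$v_{\alpha i}=a_k(X_kv)_i+b_mv_{i\bar m}+O(1).$$
As $v^{i\bar j}v_{i\bar m}$ is the identity matrix and $\mathcal T\geq c$, the third term is $O(\mathcal T+\sqrt{\mathcal T\mathcal E})$. Consequently $\Psi=Xv+S+K\rho$ satisfies
$$L\Psi\geq\beta(Xv+2S-Cr)+2\mathcal E-C\sqrt{\mathcal T\mathcal E}+(K-C)\mathcal T,$$
with $C$ independent of $K$. Where $\Psi>0$ we have $Xv+2S>Kr$. So for a large $K$, independent of $\beta$ and $\mu$, we get $L\Psi>0$ on $\{\Psi>0\}$. Since $\Psi=0$ on $\partial\Omega$, this gives $\Psi\leq0$. Hence $|X_kv|\leq Kr$.

{\it Step 4: the Hessian at the boundary.} By Step 3, $|D(X_kv)|\leq C$ on $\partial\Omega$. Fix a boundary point and choose unitary coordinates in which the $\re z_n$ axis is normal. All second derivatives are then bounded at this point, except possibly the double normal one. By \eqref{C0}, $Dv=\sigma D\rho$ there with $\sigma\geq\kappa$. Therefore $(v_{i\bar j})_{i,j<n}=\sigma(\rho_{i\bar j})_{i,j<n}\geq\kappa I$. Expanding the determinant in $\det(v_{i\bar j})\leq2b$ gives $0<v_{n\bar n}\leq C$, which bounds the remaining derivative.
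\end{proof}

From now on $\varphi_0,\varphi_1\in\mathcal H$. Interpolating between $|P_\mu-P_\lambda|\leq|\mu-\lambda|$ and Proposition \ref{roof}, we obtain
\begin{equation}\label{holder}
|DP_\mu-DP_\lambda|\leq C|\mu-\lambda|^{1/2}\quad\text{on }\Ob,\qquad\mu,\lambda\geq0.
\end{equation}
This yields a substitute for the double normal estimate on the lateral boundary.

\begin{lem}\label{side}
We have $0\leq w-P_0\leq Cr^2/(r+t)$ in $\Omega\times[0,1]$.
\end{lem}
\begin{proof}
For $\mu\geq0$ the function $P_\mu-P_0$ vanishes on $\partial\Omega$. So \eqref{holder} gives $P_\mu-P_0-\mu t\leq Cr\sqrt\mu-\mu t\leq Cr^2/t$. Also $0\leq w-P_0\leq-P_0\leq Cr$.
\end{proof}

We shall also need a version of (M) for functions of the gradient.

\begin{lem}\label{jet}
Let $\mu\geq0$ and $z_0\in N_\mu$. Let $H(z,p)$ be smooth and strictly psh near $(z_0,\partial P_\mu(z_0))\in\C^{2n}$, let $g$ be continuous and psh near $z_0$, and let $a\in\R$. Then $H(z,\partial P_\mu)+g-aP_\mu$ has no local maximum at $z_0$.
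\end{lem}
\begin{proof}
Suppose it has one. After subtracting a small multiple of $|z-z_0|^2$ from $H$, we may assume that the maximum is strict. In this proof constants may depend on all the data except $\beta$. By Proposition \ref{roof}, $H(z,\partial v^\beta)+g-av^\beta$ has a local maximum at a point $z_\beta$, with $z_\beta\to z_0$. Since $g$ is psh, $L[H(z,\partial v)]\leq aLv=an$ at $z_\beta$.

Put $E_i=\partial_{z_i}+v_{mi}\partial_{p_m}$. The chain rule gives
$$L[H(z,\partial v)]=v^{i\bar j}D^2H(E_i,\overline{E_j})+2\re(H_{p_m}Lv_m)+O(1).$$
Indeed, in each remaining term $v^{i\bar j}$ is contracted with $v_{i\bar m}$ or $v_{m\bar j}$, and $D^2v$ is bounded. The first term is at least $c\mathcal T$, and the second is $O(\beta)$ by \eqref{diff}. So $\mathcal T(z_\beta)\leq C\beta$.

On the other hand, $v\leq P_\mu\leq\min(f_0,f_1)-c$ near $z_0$. There $\det(v_{i\bar j})\leq2be^{-c\beta}$, so $\mathcal T$ grows exponentially in $\beta$. This is a contradiction.
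\end{proof}

\section{Regularity in time}

By \eqref{w}, an upper bound for $w_{tt}$ amounts to strict concavity of $P_\mu$ in $\mu$. We prove this first on $\partial N_\mu$ and then propagate it by (M). The starting point is a comparison of derivatives in $z$ with the one-sided derivatives $\partial_\mu^\pm$.

\begin{lem}\label{grad}
There are $c_0,C>0$ such that the following hold in $\Omega$ for all $\mu>0$.
\begin{enumerate}
\item[(a)] $|DV_\mu|\leq Cr^{-1/2}\,\partial^-_\mu P_\mu$ at every point where $|DV_\mu|\leq c_0r$.
\item[(b)] If $DV_\mu=0$ on $\partial\Omega$, then $|DV_\mu|\leq C\,\partial^-_\mu P_\mu$.
\item[(c)] $|DW_\mu|\leq C\,\partial^+_\mu W_\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $V=V_\mu$, $T=\partial^-_\mu P_\mu$ and $q(z,p)=\partial\varphi_0(z)-p$. The graph
$$\Gamma=\{(z,\partial P_\mu(z))\ |\ z\in\Omega\}$$
is bounded independently of $\mu$, and $q=\partial V$ on it. Note that $DV=0$ on $\{V=0\}\cap\Omega$.

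\medskip
{\bf Claim.} {\it Let $H$ be continuous on $\Ob\times\C^n$. Assume that $H(z,\partial P_\mu)\leq C_1$ on $\Ob$, and that $H(z,\partial P_\mu)\leq0$ on the set $\{V=0\}$, which contains $\partial\Omega$. Assume also that at each point of $\Gamma$ the function $H$ is touched from below by a smooth function whose Levi form at that point is at least $-C_1|\eta|^2$. Then $H(z,\partial P_\mu)\leq C_2T$, where $C_2$ depends only on $C_1,\rho,\varphi_0,\varphi_1$.}
\medskip

To see this, let $l_k=2\re(X_k^iq_i)$ and $Q=\sum_kl_k^2$. For $\eta=(\eta_z,\eta_p)$ we have on $\Gamma$
$$l_k'=-X_k^i(\eta_p)_i+O(|\eta_z|),\qquad\Lv l_k=O(|\eta_z||\eta|).$$
By \eqref{span}, $\Lv Q\geq c|\eta_p|^2-C|\eta_z|^2$. Choose $K_1$ and then $K_2$ so that $\Lv(K_1Q+K_2\varphi_0)\geq(C_1+1)|\eta|^2$ on $\Gamma$. We apply Lemma \ref{jet} to the touching functions plus $K_1Q+K_2\varphi_0$. It shows that for $h>0$ the function
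$$H(z,\partial P_\mu)+K_1\sum_k(X_kV)^2+K_2V-C_2\frac{P_\mu-P_{\mu-h}}{h}$$
has no local maximum in $N_\mu$. It is nonpositive on $\{V=0\}$. On $\{W_\mu=0\}$ we have $W_{\mu-h}=0$, so the last quotient equals $1$, and the function is nonpositive there if $C_2$ is large. Hence it is nonpositive on $\Ob$. Letting $h\to0$ proves the Claim.

Let $X$ be a fixed smooth real vector field on $\Ob$. Taking $H=2\re(X^iq_i)$ we get
\begin{equation}\label{linear}
XV\leq0\ \text{ on }\partial\Omega\quad\Longrightarrow\quad XV\leq C_XT\ \text{ in }\Omega.
\end{equation}
With the coordinate fields and their negatives, this proves (b).

For (c), put $\tilde q=\partial\varphi_1-p$ and let $e$ be a unit vector. For large $K$ the function $2\re(e_i\tilde q_i)+|\tilde q|^2+K\varphi_1$ is strictly psh near $\Gamma$. So
$$DW_\mu\cdot e+|\partial W_\mu|^2+KW_\mu-C\frac{W_{\mu+h}-W_\mu}{h}$$
has no local maximum in $N_\mu$. The set $\{W_\mu=0\}$ lies in $\Omega$ because $\mu>0$. Hence $DW_\mu=0$ on it, and the function is nonpositive there. On $\{V=0\}$ the quotient equals $1$. We conclude as before.

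\medskip
We turn to (a). Define the field $\nu=\nu^i\partial_{z_i}$ by $\nu^i(\varphi_0)_{i\bar j}=(\varphi_0)_{\bar j}$, and write $\nu=\nu_1+i\nu_2$ with real fields $\nu_1,\nu_2$. The function $\nu\varphi_0$ is real, and positive on $\partial\Omega$. Thus $\nu_2$ is tangent to $\partial\Omega$ and $\nu_1$ points strictly outward. In particular
\begin{equation}\label{frame}
|DV|\leq C\Big(|\nu_1V|+\sum_k|X_kV|\Big)\quad\text{on }\Ob.
\end{equation}
By \eqref{linear}, $|X_kV|\leq CT$ and $\nu_1V\leq CT$. It remains to bound $-\nu_1V$ from above. Our test function is modelled on Stein's proof \cite{Ste33} of the M.~Riesz theorem on conjugate functions. Put
$$y=-\varphi_0,\qquad F=F_1+iF_2=y+\nu^iq_i,\qquad R=\big(F_1^2+F_2^2+\tfrac14y^2\big)^{1/2},$$
$$H=\big(\tfrac54\big)^{3/4}y^{3/2}-R^{3/2}+6|F_2|^{3/2}.$$
For $p=\partial P_\mu$ we have $F_1=y+\nu_1V$ and $F_2=\nu_2V$. So $H(z,\partial P_\mu)=0$ on $\{V=0\}\cap\Omega$. On $\partial\Omega$ we have $y=F_2=0$, so $H(z,\partial P_\mu)\leq0$ there.

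We now compute at a point of $\Gamma$, where $R\geq y/2>0$. If $F_2\neq0$, the second derivative of $|F_2|^{3/2}$ with respect to $F_2$ is at least $\frac34R^{-1/2}$. If $F_2=0$, we replace $|F_2|^{3/2}$ by $\frac38R_0^{-1/2}F_2^2$, where $R_0$ is the value of $R$ at the point; the new function touches $H$ from below. The Hessian of $|x|^{3/2}$ in $\R^3$ is at most $\frac32|x|^{-1/2}I$, and the first derivatives of $H$ in $(y,F_1,F_2)$ are bounded. Hence in both cases
\begin{align*}
\Lv H&\geq\tfrac34y^{-1/2}|y'|^2-\tfrac32R^{-1/2}\big(|F_1'|^2+|F_2'|^2+\tfrac14|y'|^2\big)+\tfrac92R^{-1/2}|F_2'|^2-C|\eta|^2\\
&\geq\tfrac32R^{-1/2}\big(2|F_2'|^2-|F_1'|^2\big)-C|\eta|^2.
\end{align*}
The function $F$ is holomorphic in $p$, and $F_{\bar z_j}=(\nu^i)_{\bar j}q_i$ by the choice of $\nu$. So $|F_1'-iF_2'|\leq C|q||\eta|$, and
$$|F_1'|^2\leq2|F_2'|^2+C|q|^2|\eta|^2.$$
Proposition \ref{roof} gives $|X_kV|\leq Cy$, and $|\nu_1V|\leq|F_1|+y$. By \eqref{frame}, $|q|\leq CR$ on $\Gamma$. Altogether $\Lv H\geq-C|\eta|^2$, and the Claim yields $H(z,\partial P_\mu)\leq CT$.

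Choose $c_0$ so that $|DV|\leq c_0r$ implies $|\nu_1V|\leq y$. If $\nu_1V<0$ at such a point, then $0\leq F_1<y$. Since $x^{3/4}$ is subadditive and concave,
$$CT\geq H\geq\big(y^2+\tfrac14y^2\big)^{3/4}-\big(F_1^2+\tfrac14y^2\big)^{3/4}\geq c\sqrt y\,(y-F_1)=c\sqrt y\,|\nu_1V|.$$
Together with \eqref{frame}, this proves (a).
\end{proof}

The next lemma is a variant of the nondegeneracy property in the obstacle problem.

\begin{lem}\label{free}
There is $c>0$ with the following property. Given $\mu>0$ and $\varepsilon>0$, for all sufficiently small $h>0$ and all $z_0\in\partial N_\mu$:
\begin{enumerate}
\item[(a)] if $V_\mu(z_0)=0$ and $r(z_0)\geq\varepsilon$, then $V_{\mu-h}(z_0)\geq c\,r(z_0)h^2$;
\item[(b)] if $W_\mu(z_0)=0$, then $W_{\mu+h}(z_0)\geq ch^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $\gamma>0$ such that both functions $\varphi_j-\gamma|z|^2$ are psh.

(a) We have $DV_\mu(z_0)=0$. By Proposition \ref{roof} and \eqref{holder}, Lemma \ref{grad}(a) applies in a neighborhood of $(z_0,\mu)$ whose size depends only on $\varepsilon$ and $\mu$. There the Lipschitz function $(z,\lambda)\mapsto V_\lambda(z)$ satisfies
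$$|DV_\lambda|\leq-M\partial_\lambda V_\lambda\quad\text{a.e.},\qquad M=Cr(z_0)^{-1/2}.$$
So it is nonincreasing in every direction $(e,M)$ with $|e|\leq1$. Setting $l=h/(4M)$, we get for small $h$
$$V_{\mu-h/2}(z)\leq V_{\mu-h}(z_0)\quad\text{for }|z-z_0|\leq2l.$$
We may also assume $\gamma l^2\leq h/2$.

Suppose that $V_{\mu-h}(z_0)<\gamma l^2$, and let $|z_1-z_0|<l$. The function $g=\varphi_0-\gamma|z-z_1|^2$ is less than $P_{\mu-h/2}$ on $\partial B(z_1,l)$. Hence $\max(g,P_{\mu-h/2})$, extended by $P_{\mu-h/2}$ outside this ball, is psh in $\Omega$. It is at most $\varphi_0$, and at most $P_{\mu-h/2}+\gamma l^2\leq\varphi_1+\mu$. So it lies below $P_\mu$, which gives $V_\mu(z_1)=0$. Thus $V_\mu$ vanishes near $z_0$, contradicting $z_0\in\partial N_\mu$. We conclude that $V_{\mu-h}(z_0)\geq\gamma h^2/(16M^2)$.

(b) The set $\{W_\mu=0\}$ is compact in $\Omega$. Take for $M$ the constant of Lemma \ref{grad}(c), and define $l$ as before. Then $W_{\mu+h/2}\leq W_{\mu+h}(z_0)$ on $B(z_0,2l)$. If $W_{\mu+h}(z_0)<\gamma l^2$, we glue $\varphi_1+\mu-\gamma|z-z_1|^2$ to $P_{\mu+h/2}-h/2$ in the same way. The result is at most $\varphi_1+\mu$, and at most $P_{\mu+h/2}-h/2+\gamma l^2\leq\varphi_0$. So $W_\mu$ vanishes near $z_0$, which is again impossible.
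\end{proof}

\begin{prop}\label{time}
The function $w$ is $C^1$ in $\Omega\times(0,1)$, and $0\leq w_{tt}\leq C/(r+t)$ in the sense of distributions.
\end{prop}
\begin{proof}
Fix $\mu,\varepsilon>0$ and a small $h>0$. Consider
$$\Theta=\frac{P_{\mu+h}+P_{\mu-h}-2P_\mu}{h^2}+c_1\Big(\frac{P_{\mu+h}-P_\mu}{h}-P_\mu\Big).$$
Where $W_\mu=0$, the first term equals $-W_{\mu+h}/h^2$ and the bracket is bounded. Where $V_\mu=0$, the first term equals $-V_{\mu-h}/h^2\leq0$ and the bracket equals $-\varphi_0\leq Cr$. By Lemma \ref{free} there is $c_1>0$, independent of $\mu,\varepsilon,h$, such that $\Theta\leq C\varepsilon$ on $\partial N_\mu$. By (M) the same bound holds in $N_\mu$.

Fix $z\in\Omega$ and put $f(\mu)=P_\mu(z)$; dots denote derivatives in $\mu$. If $0<\dot f(\mu)<1$, then $z\in N_\mu$. Indeed, $V_\mu(z)=0$ forces slope $0$ to the right of $\mu$, and $W_\mu(z)=0$ forces slope $1$ to the left. Letting $h\to0$ and then $\varepsilon\to0$, and using $-P_\mu\geq\kappa r$, we get
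\begin{equation}\label{concave}
\ddot f\leq-c\,(\dot f+r(z))\quad\text{a.e. on }\{\mu>0\ |\ 0<\dot f(\mu)<1\}.
\end{equation}
Let $0<t_1\leq t_2<1$, and let $\mu_j$ be a maximizer in \eqref{w} at $(z,t_j)$. By concavity we may assume $\mu_1\geq\mu_2$, and then $t_1\leq\dot f\leq t_2$ a.e. on $(\mu_2,\mu_1)$. Since $\dot f$ is monotone, \eqref{concave} gives
$$c\,(t_1+r(z))(\mu_1-\mu_2)\leq t_2-t_1.$$
In particular the maximizer $\mu(z,t)$ is unique, and therefore continuous. As $DP_\mu(z)$ is continuous in $(z,\mu)$, it follows that $w$ is $C^1$, with $w_t=-\mu(z,t)$. The last inequality is then the required bound.
\end{proof}

\section{$C^{1,1}$ regularity}

In this section we estimate the second differences
$$\Delta_\xi w(z,t)=w(z+\xi,t)+w(z-\xi,t)-2w(z,t).$$
We regard $w$ as a maximal psh function of $Z=(z,\tau)$, where $t=\re\tau$. The increment $\xi$ will be allowed to vary holomorphically with $Z$. The use of a moving increment and of two barriers comes from Krylov's method of quasiderivatives \cite{Kry89}; see also \cite{Zho,DS}. Here the barriers are built from the solution itself, so that they degenerate only on $\partial\Omega\times\{0\}$. Put
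$$s=t+t^2+\kappa\rho-2w,\qquad x=D\rho(z)\cdot\xi=2\re(\rho_i\xi_i).$$
Since $C\rho\leq w\leq\kappa\rho$, the function $s$ is comparable to $r+t$. Define
$$B_1(z,s,\xi)=\sqrt{3\varepsilon-s}\,|\xi|^2+\frac{x^2}{s+Ks^2},\qquad B_2(z,s,\xi)=Me^{-\Lambda s}|\xi|^2.$$
Given an interior point $Z_0$, let $\hat w$ be the first order Taylor polynomial of $w$ at $Z_0$, which exists by Proposition \ref{time}. Let $\hat s=t+t^2+\kappa\rho-2\hat w$. This function is smooth, and $\Lv\hat s\geq c_2|\eta|^2$ for $\eta\in\C^{n+1}$, where $c_2=\min(\kappa,\frac12)$.

\begin{lem}\label{barrier}
There are $K,\varepsilon>0$, depending only on $\rho$ and $\kappa$, such that the following holds for all $M,\Lambda>0$. Let $Z_0$ be an interior point, $\xi_0\neq0$ and $k\in\{1,2\}$. If $k=1$, assume that $s(Z_0)\leq2\varepsilon$. Then there is a holomorphic map $\xi(Z)\in\C^n$ with $\xi(Z_0)=\xi_0$ such that $B_k(z,\hat s(Z),\xi(Z))$ has negative definite Levi form at $Z_0$.
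\end{lem}
\begin{proof}
For $k=2$, let $l(Z)=\hat s_{Z_i}(Z_0)(Z-Z_0)_i$ and $\xi=e^{\Lambda l}\xi_0$. Then $B_2=M|\xi_0|^2e^{-\Lambda(\hat s-2\re l)}$. At $Z_0$ the exponent has zero gradient and negative definite Levi form, which proves the assertion.

Let $k=1$. We require $4K\varepsilon\leq1$, and we take $\varepsilon$ so small that $|\partial\rho|\geq c$ on $\{s\leq2\varepsilon\}$. The constants below do not depend on $K$ or $\varepsilon$, and all computations are made at $Z_0$. The function $\psi=\hat s+K\hat s^2$ satisfies $|\psi'|\leq2|\hat s'|$, so
$$\Lv\psi\geq c_2|\eta|^2+\tfrac K2|\psi'|^2.$$
Let $m$ be the value of $x/\psi$ at $(Z_0,\xi_0)$. For any holomorphic $\xi(Z)$,
\begin{equation}\label{quot}
\Lv\frac{x^2}{\psi}=\frac2\psi|x'-m\psi'|^2+2m\Lv x-m^2\Lv\psi.
\end{equation}
We have $x'=\rho_i\xi_i'+\omega(\eta)$, where $\omega(\eta)=(\rho_{ij}\xi_i+\rho_{j\bar i}\bar\xi_i)\eta_j$. Choose the affine map $\xi(Z)$ with $\xi(Z_0)=\xi_0$ and
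$$\xi_i'=\frac{\rho_{\bar i}}{|\partial\rho|^2}\big(m\psi'-\omega(\eta)\big).$$
The right hand side is complex linear in $\eta$, so this map is holomorphic. The first term in \eqref{quot} now vanishes, and
$$|\xi'|\leq C(|m||\psi'|+|\xi||\eta|),\qquad|\Lv x|\leq C(|\xi'||\eta|+|\xi||\eta|^2).$$
If $K$ is fixed large enough, we obtain
\begin{align*}
\Lv\frac{x^2}{\psi}&\leq Cm^2|\psi'||\eta|+C|m||\xi||\eta|^2-c_2m^2|\eta|^2-\tfrac K2m^2|\psi'|^2\\
&\leq-\tfrac K4m^2|\psi'|^2+C|\xi|^2|\eta|^2.
\end{align*}
Next, $\chi=\sqrt{3\varepsilon-\hat s}$ satisfies $\Lv\chi=-\Lv\hat s/(2\chi)-|\chi'|^2/\chi$. Therefore
$$\Lv(\chi|\xi|^2)\leq\chi|\xi'|^2+2|\chi'||\xi||\xi'|+|\xi|^2\Lv\chi\leq2\chi|\xi'|^2-\frac{c_2}{2\chi}|\xi|^2|\eta|^2.$$
Adding the two estimates and using $\chi\leq\sqrt{3\varepsilon}$, we get
$$\Lv B_1\leq\Big(C\sqrt\varepsilon-\frac K4\Big)m^2|\psi'|^2+\Big(C-\frac{c_2}{2\sqrt{3\varepsilon}}\Big)|\xi|^2|\eta|^2.$$
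For small $\varepsilon$ this is negative whenever $\eta\neq0$.
\end{proof}

\begin{prop}\label{space}
If $z,z+\xi,z-\xi\in\Omega$ and $0\leq t\leq1$, then
\begin{equation}\label{second}
\Delta_\xi w(z,t)\leq C\Big(|\xi|^2+\frac{x^2}{r+t}\Big).
\end{equation}
The constant depends only on $\rho$, $\kappa$ and the $C^2$ norms of $\varphi_0,\varphi_1$.
\end{prop}
\begin{proof}
{\it Step 1: boundary points.} We work on the compact set of triples $(z,t,\xi)$ with $z,z\pm\xi\in\Ob$ and $t\in[0,1]$. For $t=0$ and $t=1$ we have $\Delta_\xi w\leq C|\xi|^2$, because $\varphi_0$ and $P_0$ have $C^{1,1}$ extensions to $\C^n$.

Suppose that $t>0$, $\xi\neq0$ and one of the points $z,z\pm\xi$ lies on $\partial\Omega$. Since $\rho(z\pm\xi)=\rho(z)\pm x+O(|\xi|^2)$, the values of $r$ at all three points are at most $R=C(|x|+|\xi|^2)$. The quotient $r^2/(r+t)$ increases with $r$, so Lemma \ref{side} gives
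$$\Delta_\xi w\leq\Delta_\xi P_0+\frac{CR^2}{R+t}\leq C\Big(|\xi|^2+\frac{x^2}{r(z)+t}\Big).$$

{\it Step 2: the barrier.} Take $K,\varepsilon$ from Lemma \ref{barrier}. For $\varepsilon\leq s\leq2\varepsilon$ the function $B_1$ is comparable to $|\xi|^2$. So we can choose $M$ and $\Lambda$ such that, for all $\xi\neq0$, we have $B_2>B_1$ when $s=\varepsilon$ and $B_2<B_1$ when $s=2\varepsilon$. Define
$$B=\begin{cases}B_1&\text{if }0<s\leq\varepsilon;\\ \min(B_1,B_2)&\text{if }\varepsilon\leq s\leq2\varepsilon;\\ B_2&\text{if }s\geq2\varepsilon.\end{cases}$$
Then $B$ is continuous and comparable to $|\xi|^2+x^2/(r+t)$. At each point with $\xi\neq0$ it is touched from above by some $B_k$ to which Lemma \ref{barrier} applies.

By Step 1, for large $C_0$ the function $\Delta_\xi w-C_0B$ is nonpositive at all the boundary points considered there. Since $B\geq c|\xi|^2$, its upper limit at the points where $s=0$ is also nonpositive.

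{\it Step 3: interior points.} Suppose that $\Delta_\xi w-C_0B$ has a positive supremum. It is then attained at some $(Z_0,\xi_0)$ with $\xi_0\neq0$, $0<t_0<1$ and $z_0,z_0\pm\xi_0\in\Omega$. Choose $k$ as in Step 2 and $\xi(Z)$ as in Lemma \ref{barrier}. The function
$$\Phi(Z)=w(z+\xi(Z),t)+w(z-\xi(Z),t)-2w(Z)-C_0B_k(z,s(Z),\xi(Z))$$
has a local maximum at $Z_0$. Its first two terms are psh. Let $b_0$ be the value of $\partial B_k/\partial s$ at the maximum point. Since $s-\hat s=-2(w-\hat w)=o(|Z-Z_0|)$,
$$B_k(z,s,\xi(Z))=B_k(z,\hat s,\xi(Z))-2b_0(w-\hat w)+o(|Z-Z_0|^2).$$
By Lemma \ref{barrier}, near $Z_0$ we can therefore write
$$\Phi=g-aw+\gamma|Z-Z_0|^2+o(|Z-Z_0|^2),$$
with $g$ continuous and psh, $a\in\R$ and $\gamma>0$. So $g-aw$ has a strict local maximum at $Z_0$, which contradicts (M). Hence $\Delta_\xi w\leq C_0B$.

The $C^1$ regularity of $w$ was used only qualitatively, so the constant has the stated dependence.
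\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{w} and Proposition \ref{roof}, $w+C|z|^2$ is locally convex in $(z,t)$. Its distributional Hessian is thus a positive semidefinite matrix of measures. By Propositions \ref{time} and \ref{space} the diagonal entries are at most $C/(r+t)$. Hence all entries are functions bounded in modulus by $C/(r+t)$. Moreover,
$$-C|\xi|^2\leq D^2_zw(\xi,\xi)\leq C\Big(|\xi|^2+\frac{x^2}{r+t}\Big).$$
The same estimates hold for $\tilde w$. Now \eqref{full} and \eqref{aniso} follow from Lemma \ref{split}, since $P_0\in C^{1,1}(\Ob)$. The boundary of $\Omega\times(0,1)$ is smooth away from $\Sigma$, so \eqref{full} gives $C^{1,1}$ regularity up to that part of the boundary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{real}]
Let $\operatorname{Log}z=(\log|z_1|,\dots,\log|z_n|)$ and $\Omega=\operatorname{Log}^{-1}(U)\Subset(\C\setminus\{0\})^n$. The functions $\varphi_j\circ\operatorname{Log}$ extend to smooth strictly psh defining functions of $\Omega$. Their geodesic is $u(\operatorname{Log}z,t)$; see \cite[Section 1]{AD1}. It remains to apply \eqref{full}.
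\end{proof}

\begin{proof}[Proof of Corollary \ref{rough}]
The constants in \eqref{aniso} and in Proposition \ref{roof} depend only on $\rho$, $\kappa$ and the $C^2$ norms of the end points. Geodesics and envelopes are stable under uniform convergence of the end points. So it suffices to approximate $\varphi=\varphi_j$ in $C^1(\Ob)$ by elements of $\mathcal H$ with bounded $C^2$ norms. The Hopf lemma for $\varphi$ then provides a uniform $\kappa$.

Use a partition of unity, flatten the boundary, extend by odd reflection and mollify. This gives functions $f^m\in C^\infty(\Ob)$ which vanish on $\partial\Omega$, have bounded $C^2$ norms and tend to $\varphi$ in $C^1$. The envelopes $P(f^m,f^m)$ tend uniformly to $\varphi$. By Proposition \ref{roof} with $\mu=0$, they are limits of functions $v^\beta\in\mathcal H$ with uniformly bounded $C^2$ norms. A diagonal sequence has the required properties.
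\end{proof}

\section{An example}

Two convex end points which agree near the boundary have the same gradient image, so by \cite{AD1} their geodesic is smooth. For subharmonic end points the situation is different.

\begin{exa}\label{example}
Let $\Omega$ be the unit disc, $R=\frac34$, $a_0=\frac15$ and $a_1=-\frac15$. Put
$$k(z)=R^2\log\frac{|z|^2}{R^2}+R^2-|z|^2\ \text{ for }|z|<R,\qquad k(z)=0\ \text{ for }|z|\geq R.$$
Let $k_\varepsilon$ be the standard mollification of $k$ at scale $\varepsilon$, and let
$$\varphi_j=|z|^2-1+(1-\varepsilon)k_\varepsilon(z-a_j),\qquad j=0,1.$$
For small $\varepsilon$ these functions belong to $\mathcal H$ and agree near $\partial\Omega$, but condition (5) of Theorem \ref{crit} fails. So their geodesic is not globally $C^1$.
\end{exa}

Indeed, $\Delta k\geq-4$, so $\Delta\varphi_j\geq4\varepsilon$. For $\varepsilon<\frac1{20}$ both functions equal $|z|^2-1$ near $\partial\Omega$, and hence $\int_\Omega\Delta\varphi_j=4\pi$. Suppose that $\int_\Omega\Delta P(\varphi_0,\varphi_1)=4\pi$ along a sequence $\varepsilon\to0$. Since $\varphi_0+\varphi_1\leq P(\varphi_0,\varphi_1)\leq0$, a subsequence of these envelopes converges in $L^1_{loc}$ to a subharmonic function $g$ with $\int_\Omega\Delta g\leq4\pi$. But $g\leq R^2\log|z-a_j|^2+O(1)$ near $a_j$ for $j=0,1$. So $\int_\Omega\Delta g\geq8\pi R^2>4\pi$, a contradiction.

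\section{Existence of globally $C^{1,1}$ geodesics}

\begin{proof}[Proof of Theorem \ref{crit}]
Clearly (1) implies (2) and (3).

{\it Each of (2) and (3) implies (4).} Let $z\in\partial\Omega$, and let $e$ be the inner unit normal at $z$. By Lemmas \ref{split} and \ref{side}, $Du(z,t)=DP(z)$ for $0<t<1$. On the other hand, $Du(z+te,0)=D\varphi_0(z+te)$. The segment from $(z,t)$ to $(z+te,0)$ has length $\sqrt2\,t$, and $\delta$ is comparable to $t$ on it. So under either assumption $DP(z)-D\varphi_0(z+te)\to0$ as $t\to0$. The argument for $\varphi_1$ is the same.

{\it (4) implies (1).} By Lemma \ref{split} and symmetry it suffices to bound the Hessian of $w$. We have
$$0\leq w-P_0\leq\varphi_0-P_0\leq Cr^2.$$
So for fixed $\xi$ the inequality $\Delta_\xi w\leq C|\xi|^2$ holds on the boundary of $\{z\ |\ z,z\pm\xi\in\Omega\}\times A$. By (M) it holds inside as well.

For $\mu>0$ we have $0\leq V_\mu\leq V_0$, hence $DV_\mu=0$ on $\partial\Omega$. By Lemma \ref{grad}(b), $|DV_\mu|\leq-C\partial_\mu V_\mu$ almost everywhere in $\Omega\times(0,\infty)$. Integrating along the segment from the nearest boundary point, we find that $V_\mu(z)=0$ whenever $C\dist(z,\partial\Omega)<\mu$. Thus $N_\mu\Subset\Omega$. The proof of Lemma \ref{free}(a) now works with $M=C$. Together with Lemma \ref{free}(b), it gives
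$$P_{\mu+h}+P_{\mu-h}-2P_\mu\leq-ch^2$$
on $\partial N_\mu$ for small $h$. By (M) this also holds in $N_\mu$. So \eqref{concave} improves to $\ddot f\leq-c$, and the proof of Proposition \ref{time} gives $w_{tt}\leq C$. The mixed derivatives are bounded as in the proof of Theorem \ref{main}.

{\it (4) is equivalent to (5).} For a function $f\in C^1(\Ob)$ vanishing on $\partial\Omega$, write $Df=\sigma_fD\rho$ on $\partial\Omega$. If $f\in\mathcal H$, Stokes' theorem gives
$$\int_\Omega(dd^cf)^n=\int_{\partial\Omega}\sigma_f^n\,d^c\rho\wedge(dd^c\rho)^{n-1}.$$
The functions $v^\beta$ converge to $P$ in $C^1(\Ob)$. Their Monge-Amp\`ere measures converge weakly and have uniformly bounded densities. Hence the formula also holds for $f=P$. The form $d^c\rho\wedge(dd^c\rho)^{n-1}$ is a volume form on $\partial\Omega$, and $\sigma_P\geq\sigma_{\varphi_j}>0$ because $P\leq\varphi_j$. So the three masses are equal if and only if $\sigma_{\varphi_0}=\sigma_P=\sigma_{\varphi_1}$.
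\end{proof}

\end{document}
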